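\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Non-topologizable paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is called non-topologizable if its only Hausdorff group topology is the discrete one. We study whether such a group can carry a non-discrete Hausdorff topology for which the multiplication alone is continuous, and we show that it can. Every group embeds into a non-topologizable group which is a non-discrete, first countable, Tychonoff paratopological group. In particular, there is a finitely generated paratopological group, homeomorphic to the space of rational numbers, whose underlying group is non-topologizable. The Zariski topology of this group is discrete, while its semigroup Zariski topology has no isolated points.

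Our groups are cyclic extensions in which the generator acts as a shift. They are obtained from classical small cancellation theory over amalgamated products, and the construction is the same in all cardinalities.

MSC 22A05, 22A15, 54H11, 20F06
\end{abstract}

\section{Introduction}

Markov \cite{Mar} asked whether every infinite group admits a non-discrete Hausdorff group topology. The groups that do not are called \emph{non-topologizable}; they are exactly the groups that are minimal in the discrete topology. The first infinite example was built by Shelah \cite{She} under the Continuum Hypothesis. Hesse \cite{Hes} removed this assumption, and Ol'shanskii \cite{Ols} found a countable example. Torsion-free examples of all infinite cardinalities are due to Klyachko and Trofimov \cite{KT}. For an embedding theorem see \cite{Tro}, and for groups all of whose sections are non-topologizable see \cite{KOO}.

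A \emph{semigroup topology} on a group is a topology for which the multiplication is jointly continuous, and a group equipped with one is a \emph{paratopological group}. Markov's question makes sense for these topologies too, and one is led to the following problem.

\medskip
\emph{If a group admits a non-discrete Hausdorff semigroup topology, does it admit a non-discrete Hausdorff group topology?}
\medskip

The answer is positive for abelian groups, since every infinite abelian group is topologizable. It is also positive for groups of finite exponent, such as Ol'shanskii's, because there the inversion is a power map. More generally, Banakh and Bardyla \cite{BB} proved that the inversion is automatically continuous in every $T_1$ semigroup topology of a polybounded group. In the opposite direction, Goffer and Greenfeld \cite{GG} answered a question from \cite{EJM} by showing that the semigroup Zariski topology of a group can be strictly coarser than its Zariski topology (see also \cite{BEMP}). This is the closest earlier result known to us. It shows that equations without inverses can define fewer sets than arbitrary equations. The problem above asks for the extreme form of this phenomenon, in which one of the two Zariski topologies is discrete and the other is not, and we are not aware of an earlier solution.

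We answer it in the negative, and show that the subgroups of a counterexample are subject to no restriction.

\begin{theorem}\label{main}
Every group $H$ embeds into a group $G$ with the following properties:
\begin{itemize}
\item[(a)] the only Hausdorff group topology on $G$ is the discrete one;
\item[(b)] $G$ admits a non-discrete, first countable, Tychonoff semigroup topology;
\item[(c)] $G$ is generated by $H$ together with finitely many further elements.
\end{itemize}
\end{theorem}

In Section \ref{shift} we introduce \emph{shift groups}. These are extensions $N\rtimes\langle t\rangle$, where $N$ is assembled from subgroups indexed by intervals of integers and $t$ translates the intervals. We prove in Theorem \ref{para} that every shift group has a topology as in (b), in which a rapidly growing sequence of powers of $t$ converges to the identity. The method of making a sequence converge goes back to Markov and is developed in \cite{PZ}. Our neighborhoods are one-sided, non-commutative versions of the dyadically weighted sums used for abelian groups in \cite[\S 4.2]{ACDD}.

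Section \ref{sc} is devoted to a single small cancellation step (Proposition \ref{step}). The use of malnormal subgroups to control cancellation in an amalgam, and the preservation of malnormality in the quotient, come from Shelah's construction \cite{She}.

In Section \ref{construction} we iterate this step and obtain a shift group in which one fixed equation holds at every element of $N$ outside a malnormal subgroup. As in \cite{Ols,KT}, such an equation rules out non-discrete group topologies. Building a group from overlapping translates of a subgroup is a known device; it appears, for instance, in the elementary amenable examples of \cite{OOS}. A different construction of actions on a non-topologizable normal subgroup, by means of order indiscernibles, is given in \cite{FDL}.

\paragraph{Notation and terminology}
Groups are written multiplicatively, and $[x,y]=xyx^{-1}y^{-1}$. An \emph{interval} is a finite, possibly empty, set $[i,j]$ of consecutive integers. Neighborhoods need not be open.

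A subgroup $B$ of $A$ is \emph{malnormal} if $B\cap aBa^{-1}=\{1\}$ for all $a\in A\setminus B$. Malnormality is transitive, and free factors are malnormal.

The \emph{Zariski topology} of a group $G$ is generated by the sets $\{x: u(x)\ne v(x)\}$, where $u$ and $v$ are words in $x$, $x^{-1}$ and constants from $G$. The \emph{semigroup Zariski topology} is defined in the same way with $x^{-1}$ forbidden. The former is coarser than every Hausdorff group topology, and the latter is coarser than every Hausdorff semigroup topology. For amalgams and their actions on trees we refer to \cite{LS,Ser}.

\section{Semigroup topologies on shift groups}\label{shift}

\subsection{Shift groups}

\begin{definition}\label{defshift}
Let $\tau$ be an automorphism of a group $N$. Suppose that a subgroup $N_I$ of $N$ is given for every interval $I$, and put $C=N_\emptyset$. Assume that
\begin{itemize}
\item[(S1)] $N_I\le N_J$ whenever $I\subseteq J$, and $N=\bigcup_I N_I$;
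\item[(S2)] $\tau(N_I)=N_{I+1}$, and $\tau$ fixes $C$ pointwise;
\item[(S3)] $N_I\cap N_J=C$ whenever $I\cap J=\emptyset$.
\end{itemize}
The semidirect product $G=N\rtimes\langle t\rangle$, where $t$ has infinite order and $tat^{-1}=\tau(a)$ for $a\in N$, is then called a \emph{shift group}.
\end{definition}

Throughout this section $G$ is a shift group, and $\chi:G\to\Z$ is the homomorphism $\chi(at^j)=j$. For an integer $R\ge0$ let
$$
B_R=\{at^j: a\in N_{[-R,R]},\ |j|\le R\}.
$$
These sets cover $G$, and $B_RB_S\subseteq B_{R+S}$. Let $|g|$ be the least $R$ such that both $g$ and $g^{-1}$ belong to $B_R$. Then
$$
|g^{-1}|=|g|,\qquad |gh|\le|g|+|h|,\qquad |\chi(g)|\le|g|,\qquad |t^n|\le |n|.
$$

The next lemma says that a large power of $t$ can be deleted from both sides of an equality, provided that its inverse does not occur.

\begin{lemma}\label{delete}
Let $g_0,\dots,g_d,h_0,\dots,h_e\in G$, let $L\ge\sum_i|g_i|+\sum_i|h_i|$, and let $n>2L$. If
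$$
g_0t^ng_1\cdots t^ng_d=h_0t^nh_1\cdots t^nh_e, \eqno(1)
$$
then $d=e$ and $g_0g_1\cdots g_d=h_0h_1\cdots h_d$.
\end{lemma}

\begin{proof}
Applying $\chi$ to (1) we get $|d-e|\,n\le L$, so $d=e$. We now use induction on $d$, the case $d=0$ being trivial. Write $N_{\ge s}$ for the subgroup $\bigcup_jN_{[s,j]}$. Let $d\ge1$ and put
$$
z=h_0^{-1}g_0=bt^m,\qquad t^ng_1\cdots t^ng_d=at^j,\qquad t^nh_1\cdots t^nh_d=a't^{j'},
$$
with $a,a',b\in N$. If $g_i=a_it^{j_i}$, then $a$ is the product, for $i=1,\dots,d$, of the elements $\tau^{in+j_1+\dots+j_{i-1}}(a_i)$. Hence $a\in N_{\ge n-|g_1|-\dots-|g_d|}$. Since $|m|\le|g_0|+|h_0|$, it follows that $\tau^m(a)\in N_{\ge n-L}$. In the same way $a'\in N_{\ge n-L}$.

By (1) we have $b\,\tau^m(a)=a'$, so $b\in N_{\ge n-L}$. On the other hand $b\in N_{[-L,L]}$, and $n-L>L$. Thus $b\in C$ by (S3), and $z$ commutes with $t$ by (S2). After cancelling $t^n$, the equality (1) becomes
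$$
(zg_1)t^ng_2\cdots t^ng_d=h_1t^nh_2\cdots t^nh_d .
$$
The lengths of the new constants still add up to at most $L$. The induction hypothesis gives $zg_1\cdots g_d=h_1\cdots h_d$, as required.
\end{proof}

\subsection{Construction of the topology}

Define $n_0=0$ and $n_k=2^{k+4}(k+n_{k-1})$ for $k\ge1$. An \emph{expression} is a formal, possibly empty, product
$$
\prod_{i=1}^s f_i\,t^{n_{k_i}}f_i^{-1}\qquad(f_i\in G,\ k_i\ge1).
$$
We call $k_i$ the \emph{index} of the $i$-th factor, and $\sum_{i=1}^s2^{|f_i|-k_i}$ the \emph{weight} of the expression. For $m\ge1$, let $U_m$ be the set of values in $G$ of all expressions of weight at most $2^{-m}$. Directly from the definition,
$$
1\in U_{m+1}\subseteq U_m,\qquad U_{m+1}U_{m+1}\subseteq U_m,\qquad gU_{m+|g|}\,g^{-1}\subseteq U_m\quad(g\in G). \eqno(2)
$$

\begin{lemma}\label{hausdorff}
If $g\in U_mU_m^{-1}$ and $|g|\le m$, then $g=1$.
\end{lemma}

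\begin{proof}
Choose expressions $p,q$ of weight at most $2^{-m}$ such that $p=gq$ in $G$, with the total number of factors as small as possible. It suffices to show that both are empty.

Suppose not, and let $k$ be the largest index occurring in $p$ or $q$. The bound on the weights implies that $k\ge m$, that $|f_i|\le k$ for every factor, and that each of $p,q$ has at most $2^k$ factors. Displaying the powers $t^{n_k}$ in the factors of index $k$, we write $p=gq$ in the form (1) with $n=n_k$. The constants are products of $g$, of the elements $f_i^{\pm1}$, and of the powers of $t$ in the factors of smaller index. So their lengths add up to at most
$$
L=k+2^{k+1}(2k+n_{k-1}),
$$
and $n_k>2L$. By Lemma \ref{delete}, the equality $p=gq$ remains true when these powers $t^{n_k}$ are replaced by $1$. This deletes all factors of index $k$, which contradicts the choice of $p$ and $q$.
\end{proof}

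To improve the separation properties we use two known results.

\begin{fact}[\cite{Rav,BR}]\label{regular}
The regular open sets of a Hausdorff paratopological group form a base of a regular Hausdorff semigroup topology. Every regular paratopological group is completely regular.
\end{fact}

\begin{theorem}\label{para}
Every shift group admits a non-discrete, first countable, Tychonoff semigroup topology.
\end{theorem}

\begin{proof}
Call $O\subseteq G$ open if for every $x\in O$ there is $m$ with $xU_m\subseteq O$. The second condition in (2) shows that the set of all $x$ such that $xU_l\subseteq U_m$ for some $l$ is open. So the sets $xU_m$ form a neighborhood base at $x$. The multiplication is continuous, since (2) gives
$$
xU_{m+1+|y|}\cdot yU_{m+1}\subseteq xyU_m .
$$
If $x\ne y$ and $m>|x^{-1}y|$, then $xU_m\cap yU_m=\emptyset$ by Lemma \ref{hausdorff}, so the topology is Hausdorff. It is not discrete, because $1\ne t^{n_m}\in U_m$ for every $m$.

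Now pass to the topology generated by the regular open sets. By Fact \ref{regular} it is a Tychonoff semigroup topology. It is coarser than the previous one, hence non-discrete, and the interiors of the closures of the sets $U_m$ form a countable base at $1$.
\end{proof}

\begin{remark}\label{T1}
The whole difficulty lies in the Hausdorff property. Any group with a homomorphism $\chi$ onto $\Z$ has a non-discrete $T_1$ semigroup topology, with the sets $\{1\}\cup\{g:\chi(g)\ge m\}$, $m\ge 1$, as basic neighborhoods of $1$. That topology is never Hausdorff.
\end{remark}

\section{A small cancellation quotient of an amalgam}\label{sc}

Put $\ell=120$, and let $C$ be the free group with basis $c_1,\dots,c_\ell$. The subscripts of these generators are read modulo $\ell$. We consider the word
$$
r(x,y)=xc_1\,yc_2\,xc_3\,yc_4\cdots xc_{\ell-1}\,yc_\ell .
$$
The goal of this section is the following proposition.

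\begin{proposition}\label{step}
Let $P=A*_BA'$, where $B$ is a proper malnormal subgroup of both $A$ and $A'$, and suppose that $B$ contains $C$ as a malnormal subgroup. Let $K$ be the normal closure in $P$ of all the elements $r(x,y)$ with $x\in A\setminus B$ and $y\in A'\setminus B$. Then the quotient map $P\to P/K$ is injective on $A$ and on $A'$. Their images are malnormal in $P/K$, and they intersect in the image of $B$.
\end{proposition}

\subsection{Relators and their axes}

Let $T$ be the Bass--Serre tree of $P$, and let $e$ be the edge with stabilizer $B$. Recall that if $y_1\cdots y_n$ is a normal form with $n\ge2$, then $e,\ y_1e,\ \dots,\ y_1\cdots y_ne$ are consecutive edges of a geodesic. Since $B$ is malnormal in both factors, no non-trivial element of $P$ fixes two distinct adjacent edges. For the same reason, if $x$ belongs to $A\setminus B$ or to $A'\setminus B$, and $b,b',\hat b,\hat b'\in B$, then
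$$
bxb'=\hat bx\hat b'\quad\Longrightarrow\quad b=\hat b\ \text{ and }\ b'=\hat b'. \eqno(3)
$$

A \emph{positive relator} is a conjugate of one of the elements $r(x,y)$ in Proposition \ref{step}, and a \emph{negative relator} is the inverse of a positive one. Every relator acts on $T$ as a translation of length $\ell$ along its axis, which we orient in the direction of translation. Note that $r(x,y)^{-1}$ is conjugate to
$$
y^{-1}c_{\ell-1}^{-1}\,x^{-1}c_{\ell-2}^{-1}\cdots y^{-1}c_1^{-1}\,x^{-1}c_{\ell}^{-1}.
$$
Therefore, if $\rho$ is a relator and $e_0,e_1,\dots,e_\ell$ are consecutive edges of its oriented axis, a suitable cyclic permutation allows us to write
$$
\rho=g\,z_1\cdots z_\ell\,g^{-1},\qquad e_i=gz_1\cdots z_ie,\qquad z_i=x_id_i. \eqno(4)
$$
Here the $x_i$ lie alternately in $A\setminus B$ and $A'\setminus B$, and $x_{i+2}=x_i$. Moreover, for some $j$ we have $d_i=c_{j+i}$ for all $i$ if $\rho$ is positive, and $d_i=c_{j-i}^{-1}$ for all $i$ if $\rho$ is negative.

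\begin{lemma}\label{overlap}
Suppose that the axes of two relators $\rho$ and $\tilde\rho$ have eight consecutive edges in common and induce the same orientation on them. Then $\rho=\tilde\rho$, and it is impossible that one of them is positive and the other negative.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_7$ be the common edges. Write both relators as in (4), marking the data of $\tilde\rho$ with a tilde. The elements
$$
b_i=(gz_1\cdots z_i)^{-1}\,\tilde g\tilde z_1\cdots\tilde z_i\qquad(0\le i\le7)
$$
fix $e$, so they lie in $B$. They satisfy $\tilde z_i=b_{i-1}^{-1}z_ib_i$, that is,
$$
\tilde x_i=b_{i-1}^{-1}\,x_i\,(d_ib_i\tilde d_i^{-1})\qquad(1\le i\le7). \eqno(5)
$$
Since $x_{i+2}=x_i$ and $\tilde x_{i+2}=\tilde x_i$, it follows from (3) that
$$
b_{i-1}=b_{i+1},\qquad d_ib_i\tilde d_i^{-1}=d_{i+2}b_{i+2}\tilde d_{i+2}^{-1}\qquad(1\le i\le5).
$$
Fix $i\in\{1,2\}$ and put $\beta=b_i=b_{i+2}=b_{i+4}$. Then
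$$
\beta^{-1}(d_{i+2}^{-1}d_i)\beta=\tilde d_{i+2}^{-1}\tilde d_i,\qquad
\beta^{-1}(d_{i+4}^{-1}d_{i+2})\beta=\tilde d_{i+4}^{-1}\tilde d_{i+2}. \eqno(6)
$$
The elements in parentheses are non-trivial and $C$ is malnormal in $B$, so $\beta\in C$. Hence, in the abelianization of $C$ written additively,
$$
d_i-d_{i+2}=\tilde d_i-\tilde d_{i+2},\qquad d_{i+2}-d_{i+4}=\tilde d_{i+2}-\tilde d_{i+4}.
$$
Exactly one basis element occurs in both left-hand sides, and the corresponding term of the second one is $d_{i+2}$. The same description applies to the right-hand sides and $\tilde d_{i+2}$. Thus $\tilde d_{i+2}=d_{i+2}$. Consequently the two expressions (4) have the same sign, and $\tilde d_k=d_k$ for all $k$.

Now (6) says that $\beta$ commutes with $d_{i+2}^{-1}d_i$ and with $d_{i+4}^{-1}d_{i+2}$. These two elements of the free group $C$ do not commute, since their images in the abelianization are linearly independent. So $\beta=1$. This holds for $i=1$ and $i=2$, whence $b_0=b_1=b_2=1$. Therefore $\tilde g=g$, and (5) gives $\tilde x_1=x_1$ and $\tilde x_2=x_2$. We conclude that $\tilde\rho=\rho$.
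\end{proof}

\subsection{The quotient}

We use the terminology of \cite[\S V.11]{LS}; in this subsection $|w|$ denotes the syllable length of $w\in P$. A set $\mathcal R$ of weakly cyclically reduced elements is \emph{symmetrized} if it contains all weakly cyclically reduced conjugates of its elements and of their inverses. A \emph{piece} is a common initial factor, in semi-reduced form, of two distinct elements of $\mathcal R$. Condition $C'(\lambda)$ requires that $|\rho|>1/\lambda$ for every $\rho\in\mathcal R$, and that every piece which begins $\rho$ has length less than $\lambda|\rho|$.

\begin{fact}[{\cite[Theorem V.11.2]{LS}}]\label{green}
Let $\mathcal R\subseteq P$ be symmetrized and satisfy $C'(\lambda)$ with $\lambda\le1/6$. Then every non-trivial element $w$ of the normal closure of $\mathcal R$ has a reduced factorization $w=w_1sw_2$ such that, for some cyclically reduced $\rho\in\mathcal R$ with reduced factorization $\rho=ss'$, one has $|s|>(1-3\lambda)|\rho|$.
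\end{fact}

\begin{lemma}\label{long}
Let $v$ be an endpoint of $e$ and let $w\in K\setminus\{1\}$. Then the segment $[v,wv]$ has at least $85$ edges in common with the axis of some relator.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of all weakly cyclically reduced relators. It is symmetrized, its normal closure is $K$, and its elements have length $120$ or $121$. If $y_1\cdots y_n$ is a normal form of $\rho\in\mathcal R$, then the edges $y_1\cdots y_ie$, $1\le i\le n-1$, are consecutive on the oriented axis of $\rho$. For even $n$ this holds because $\rho$ is cyclically reduced, and for odd $n$ because $y_2\cdots y_{n-1}(y_ny_1)$ is.

Two elements of $\mathcal R$ which begin with a common factor of length at least $9$ have normal forms with the same first eight syllables. By Lemma \ref{overlap} they are equal. So all pieces have length at most $8$, and $\mathcal R$ satisfies $C'(1/12)$.

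Fact \ref{green} now gives $w=w_1sw_2$ with $|s|>90$. The edges determined by the initial subwords of $s$, translated by $w_1$, lie both on the geodesic from $e$ to $we$ and on the axis of $w_1\rho w_1^{-1}$. There are more than $90$ of them, and at most two lie outside $[v,wv]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By Lemma \ref{long}, $K$ contains no non-trivial element of length at most $2$. So the quotient map is injective on $A$ and on $A'$, and the images intersect in the image of $B$. We prove that the image of $A$ is malnormal; the argument for $A'$ is identical.

Let $v$ be the endpoint of $e$ fixed by $A$. Suppose that $gag^{-1}a'^{-1}\in K$, where $a,a'\in A\setminus\{1\}$ and $g\notin AK$. Choose $g$ in its coset modulo $K$ so that the distance $d(v,gv)$ is minimal. This distance is even and positive.

We claim that $[v,gv]$ has at most $60$ edges in common with the axis of any relator. Otherwise, let $[p,q]$ be a common segment of length $61$, with $p$ nearer to $v$, and let $\rho$ be a relator with this axis which translates from $p$ towards $q$. Then $d(p,\rho^{-1}q)=59$, so
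$$
d(v,\rho^{-1}gv)\le d(v,p)+59+d(q,gv)=d(v,gv)-2,
$$
contrary to the choice of $g$. The set of relators is invariant under conjugation, so the claim also holds for every translate of $[v,gv]$.

The element $h=gag^{-1}$ fixes $gv$, and its fixed subtree has at most one edge. Hence $hv\neq v$. Let $u\in[v,gv]$ be the vertex fixed by $h$ which is nearest to $v$. Then $[v,hv]$ is the union of the two segments $[v,u]$ and $h[v,u]$, which meet only at $u$.

The element $w=ha'^{-1}$ lies in $K$, and $wv=hv\ne v$. By Lemma \ref{long}, $[v,hv]$ shares at least $85$ edges with the axis of a relator $\rho$. By the claim, at least $25$ of them lie on each side of $u$. Let $\gamma$ consist of the last $25$ edges of $[v,u]$. Replacing $\rho$ by its inverse if necessary, we may assume that $\rho$ translates along $\gamma$ towards $u$, and hence along $h\gamma$ away from $u$. Then both $h\rho h^{-1}$ and $\rho^{-1}$ translate along $h\gamma$ towards $u$. One of these relators is positive and the other is negative, which contradicts Lemma \ref{overlap}.
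\end{proof}

\section{Non-topologizable shift groups}\label{construction}

We keep the free group $C$ and the word $r(x,y)$ of the previous section.

\begin{proposition}\label{exists}
For every non-trivial group $H$ there is a shift group $G=N\rtimes\langle t\rangle$ such that
\begin{itemize}
\item[(a)] $N_\emptyset=C$ and $N_{[0,0]}=C*H$, and $G$ is generated by $C$, $H$ and $t$;
\item[(b)] $C$ is malnormal in $N$;
\item[(c)] $r(x,txt^{-1})=1$ for every $x\in N\setminus C$.
\end{itemize}
\end{proposition}

\begin{proof}
We define by induction groups $A_n$ and pairs of embeddings $\alpha_n,\beta_n:A_n\to A_{n+1}$ with proper malnormal images. Let $A_0=C$ and $A_1=C*H$, and let $\alpha_0=\beta_0$ be the inclusion.

Suppose that $A_0,\dots,A_{n+1}$ have been defined. We regard $C$ as a subgroup of $A_n$ by means of $\alpha_{n-1}\cdots\alpha_0$; it is malnormal by transitivity. Take two copies $A$ and $A'$ of $A_{n+1}$, and amalgamate them along $B=A_n$, embedded in $A$ by $\beta_n$ and in $A'$ by $\alpha_n$. Let $A_{n+2}$ be the quotient given by Proposition \ref{step}, and let $\alpha_{n+1}$ and $\beta_{n+1}$ be the embeddings of $A$ and $A'$ into it. Their images are proper and malnormal, they generate $A_{n+2}$, and
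$$
\alpha_{n+1}\beta_n=\beta_{n+1}\alpha_n,\qquad
\alpha_{n+1}(A_{n+1})\cap\beta_{n+1}(A_{n+1})=\alpha_{n+1}\beta_n(A_n). \eqno(7)
$$
From the first equality and $\alpha_0=\beta_0$ it follows by induction that all compositions of $\alpha$'s and $\beta$'s define the same embedding of $C$ into $A_n$.

For each interval $I$ with $n$ elements let $N_I$ be a copy of $A_n$. Embed $N_{[i,j]}$ into $N_{[i,j+1]}$ by $\alpha_n$ and into $N_{[i-1,j]}$ by $\beta_n$. By (7) this is a direct system of embeddings. Let $N$ be its limit, and let $\tau$ be the automorphism of $N$ which carries each copy $N_I$ identically onto the copy $N_{I+1}$. Conditions (S1) and (S2) hold, and so do (a) and (b). The second equality in (7) becomes
$$
N_{[i,j]}\cap N_{[i+1,j+1]}=N_{[i+1,j]}\qquad(i\le j). \eqno(8)
$$

Let $x\in N\setminus C$, and let $[i,j]$ be an interval which is minimal under inclusion among those with $x\in N_{[i,j]}$. We show that it is contained in every interval $J$ with $x\in N_J$. Suppose that $\min J>i$. Then there is a least $l\ge j$ such that $x\in N_{[i+1,l]}$. If $l>j$, then (8) gives
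$$
x\in N_{[i,l-1]}\cap N_{[i+1,l]}=N_{[i+1,l-1]},
$$
contrary to the choice of $l$. If $l=j$, we contradict the minimality of $[i,j]$. So $\min J\le i$, and symmetrically $\max J\ge j$. In particular, $x$ cannot lie in both $N_I$ and $N_J$ when $I$ and $J$ are disjoint. This proves (S3).

Finally, for the same $x$ and $[i,j]$, minimality gives
$$
x\in N_{[i,j]}\setminus N_{[i+1,j]},\qquad \tau(x)\in N_{[i+1,j+1]}\setminus N_{[i+1,j]} .
$$
Hence $r(x,\tau(x))$ is one of the relators imposed in the construction of $N_{[i,j+1]}$. This proves (c).
\end{proof}

\begin{proposition}\label{zariski}
The Zariski topology of the group $G$ in Proposition \ref{exists} is discrete. In particular, $G$ is non-topologizable.
\end{proposition}

\begin{proof}
Put $w(x)=r(x,txt^{-1})$, and fix $a\in H\setminus\{1\}\subseteq N_{[0,0]}\setminus C$. We show that $1$ is the only solution in $G$ of the six inequations
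$$
w([x,b])\ne1,\qquad w(a^{-1}[x,b]a)\ne1\qquad(b\in\{c_1,c_2,a\}). \eqno(9)
$$
It is a solution, because $w(1)=c_1c_2\cdots c_\ell\ne1$.

Let $x$ be any solution and let $b\in\{c_1,c_2,a\}$. The commutator $[x,b]$ belongs to $N$. By (9) and Proposition \ref{exists}(c) it lies in $C\cap aCa^{-1}$, which is trivial by Proposition \ref{exists}(b). So $x$ commutes with $c_1$, $c_2$ and $a$.

Write $x=yt^j$ with $y\in N$. Since $t$ centralizes $C$, the element $y$ commutes with $c_1$ and $c_2$. Malnormality gives $y\in C$, and then $y=1$. Thus $t^j$ commutes with $a$, and so $a=\tau^j(a)\in N_{[0,0]}\cap N_{[j,j]}$. As $a\notin C$, condition (S3) forces $j=0$.

Therefore $\{1\}$ is Zariski open, and by translation so is every singleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $H$ is trivial, replace it by $\Z$. Let $G$ be the shift group given by Proposition \ref{exists}. Item (a) of the theorem is Proposition \ref{zariski}, item (b) is Theorem \ref{para}, and item (c) follows from Proposition \ref{exists}(a).
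\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] There is a finitely generated paratopological group which is homeomorphic to $\Q$ and whose underlying group is non-topologizable.
\item[(b)] In every infinite cardinality there is a group whose Zariski topology is discrete and whose semigroup Zariski topology has no isolated points.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $H=\Z$. The space given by Theorem \ref{main}(b) is countable, first countable and regular, hence metrizable. It is homogeneous and non-discrete, so it has no isolated points. By Sierpi\'nski's theorem it is homeomorphic to $\Q$.

(b) Take $H$ of the given cardinality, so that $G$ has the same cardinality. The first assertion is Proposition \ref{zariski}. The second holds because the semigroup Zariski topology is coarser than the topology of Theorem \ref{para}.
\end{proof}

\begin{remark}
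The word $w(x)$ does not involve $x^{-1}$. Consequently the set
$$
\{x\in G: w(x)\ne1,\ w(a^{-1}xa)\ne1\},
$$
which meets $N$ only in $1$, is open in every $T_1$ semigroup topology on $G$. So $N$ is a discrete subgroup in all these topologies. Continuity of the inversion is needed in Proposition \ref{zariski} at one place only, namely for the commutators that carry $G$ into $N$.
\end{remark}

\section{Open questions}

Our groups map onto $\Z$, and Lemma \ref{delete} depends on this. The first two questions ask for examples of a different kind.

\begin{question}
Is there a simple non-topologizable group with a non-discrete Hausdorff semigroup topology?
\end{question}

\begin{question}
Is there a periodic group with these two properties? Such a group would have infinite exponent.
\end{question}

Remark \ref{T1} suggests comparing the separation axioms as well. By Theorem \ref{para}, a shift group cannot provide the example asked for below.

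\begin{question}
Is there a group which admits a non-discrete $T_1$ semigroup topology, but no non-discrete Hausdorff one?
\end{question}

\end{document}
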